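\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Cw}{\mathcal C}
\newcommand{\Cq}{\mathcal C^{\#}}
\newcommand{\Rep}{\hat{\mathcal S}}
\newcommand{\RR}{\mathsf R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Conway skein module of a cylinder]{An elementary computation of the Conway skein module of a cylinder over a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieberum determined, modulo torsion, the Conway skein module of ordered based links in $\Sigma\times[0,1]$, for $\Sigma$ the projective plane or a compact surface with boundary. We give a short proof of his theorem, with the same basis and over the same ring $\Z[z]$. The proof uses no Vassiliev invariants. The basis spans by a sorting argument and a symmetry of the solid Klein bottle. It is independent because traces built from one explicit $R$-matrix detect it.
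\end{abstract}

\maketitle

\section*{Introduction}

The Conway polynomial $\tilde\nabla$ of links in $S^3$ is characterized by the relation $L_+-L_-=zL_{\|}$ and the value $1$ on the unknot (\cite{Con}). In other $3$-manifolds such relations define skein modules. The Homfly skein module was computed for the solid torus by Turaev and by Hoste and Kidwell (\cite{Tu1}, \cite{HoK}), and for orientable handlebodies by Przytycki (\cite{Prz}).

In 1999 Lieberum found that Conway's relation also makes sense in a non-orientable manifold $M$, provided that links carry an order and basepoints which contribute signs (\cite{Lie}). Let $\Cq(M)$ be the resulting module divided by its torsion, and let $I=[0,1]$. His main theorem says that certain descending links form a $\Z[z]$-basis of $\Cq(\Sigma\times I)$ when $\Sigma$ has boundary or is the projective plane $P^2$. For linear independence he composes a weight system on labeled chord diagrams with a universal Vassiliev invariant. This invariant comes from the Kontsevich integral of non-associative tangles. It was constructed in \cite{AMR} for orientable surfaces with boundary, and in Lieberum's thesis for the other surfaces. For spanning he needs three inductions on diagrams, followed by a long skein computation over the M\"obius strip $X$. We know of no other proof that covers non-orientable surfaces.

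The proof given here differs in four places.
\begin{itemize}
\item One rule sorts the strands in all bands of $\Sigma$, by exchanges of neighbors. A sorted diagram is in descending position and in cabled position at the same time.
\item The computation over $X$ is replaced by the remark that the half turn of $X\times I$ about its core acts as an involution congruent to the identity modulo $z$.
\item The universal Vassiliev invariant is replaced by a finite state sum, which has to be evaluated only at $z=0$.
\item The case of $P^2$ is deduced from that of $X$ and needs no further invariant.
\end{itemize}
No result of \cite{Lie} is assumed. Besides general position and the existence of $\tilde\nabla$, we quote only the braid relation for the Perk--Schultz matrix (\cite{PeS}) and Turaev's criterion for an $R$-matrix to define an invariant of tangles (\cite{Tu2}).

Several ideas are borrowed. From \cite{Lie} come the definitions, the device of pulling crossings through bands modulo simpler diagrams, the reduction to $X$ by cabling, and the insight that a one-sided loop should exchange the even and odd halves of a superspace. Comparing strands by their itineraries is classical (\cite{CoL}), and so is the simplification of curves without adding crossings (\cite{HaS}, \cite{GrS}; see also \cite{Are}). State models of type $\mathfrak{gl}(N|N)$ for $\tilde\nabla$ are due to Kauffman and Saleur (\cite{KaS}). Our traces are a variant of the Wilson loops of quantum lattice gauge theory (\cite{BuR}, \cite{BFK}), and the operators inserted in them are built from the $L$-operators of \cite{RTF}.

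Sections~\ref{s:mod} and~\ref{s:surf} contain the definitions, and Section~\ref{s:main} states the theorem. Spanning is proved in Sections~\ref{s:gen} and~\ref{s:X}. The traces are constructed in Section~\ref{s:tr}, and Section~\ref{s:proof} completes the proof.

\section{The Conway skein module}\label{s:mod}

Let $M$ be a connected $3$-manifold, $U\subset M$ an oriented ball, and $\sigma:\pi_1(M)\to\Z/2$ the orientation character. We also apply $\sigma$ to links and to arcs with ends in $U$. An \emph{ordered based link} is an oriented link, possibly empty, whose components are numbered and have one basepoint each in $U$. Isotopies must keep the basepoints in $U$.

\begin{defi}[\cite{Lie}]
The $\Z[z]$-module $\Cw(M)$ has the isotopy classes of ordered based links as generators, and the following relations.

$(Ord)$ Exchanging the numbers of two consecutive components $K,K'$ multiplies a link by $(-1)^{\sigma(K)\sigma(K')}$.

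$(Bas)$ Replacing a basepoint by another point in $U$ of the same component multiplies a link by $(-1)^{\sigma(a)\sigma(b)}$, where $a,b$ are the arcs into which the two points cut the component.

$(Skein)$ $L_+-L_-=zL_{\|}$.
\end{defi}

The links in $(Skein)$ agree outside a ball in $U$. Inside it they consist of two downward strands which cross positively, cross negatively, or are parallel. In each link the components that meet the ball are numbered first. If there are two, they are based at the upper left and the upper right end, in this order. If there is one, it is based at the upper right end. The other components have the same order and basepoints in the three links. This convention has the following effect.

\begin{itemize}
\item[$(*)$] Traversing the components in order, each from its basepoint, one meets the arcs outside the ball in the same order for $L_+$, $L_-$ and $L_{\|}$.
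\end{itemize}

Order and basepoints affect only signs, so changing any crossing in $U$ alters a link by $\pm z$ times the spliced link. Every crossing can be pulled into $U$. Hence the class of a link in $\Cw_0(M)=\Cw(M)/z\Cw(M)$ depends only on the homotopy classes of its based components, and union makes $\Cw_0(M)$ a ring.

Let $\Cq(M)$ be $\Cw(M)$ modulo its $\Z[z]$-torsion, and let $\Cq_0(M)$ be $\Cw_0(M)$ modulo its $\Z$-torsion. Let $R(M)$ be the quotient of $\Cq_0(M)$ by the ideal generated by the two-component links with a contractible component. The class of $L$ in $R(M)$ is written $\overline L$.

\begin{lemma}\label{l:triv}
Suppose that $L$ has a small unknotted component in $U$, split from the rest. If $L$ has another component, or if $M$ is non-orientable, then $L=0$ in $\Cq(M)$.
\end{lemma}

\begin{proof}
In the first case $L$ arises by splicing a curl, so $zL=0$. Otherwise $L$ is a small circle. Stretch it along an orientation reversing path, so that both tips lie in $U$. It retracts to $L$ with either tip as basepoint, and $(Bas)$ gives $L=-L$.
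\end{proof}

\section{Decomposed surfaces}\label{s:surf}

Let $\Sigma$ be a compact connected surface with boundary. Write it as a round disc $B_0$, oriented counterclockwise, with disjoint bands $B_1,\dots,B_k$ attached. Fix a point $u\in\partial B_0$ outside the bands, and take $U=B_0\times I$. The bands give free generators $x_1,\dots,x_k$ of $\pi_1(\Sigma)$. We denote the neutral element by $e$. Note that $t\ne t^{-1}$ for every non-empty reduced word~$t$.

Regard reduced words as paths starting at $u$. For different words $v,w$ of equal length, put $v<w$ if $v$ branches off to the left of $w$. Explicitly, let $t$ be their longest common initial subword. Start at the band end through which $t$ returns to $B_0$, or at $u$ if $t$ is empty. Follow $\partial B_0$ clockwise if $\sigma(t)=0$ and counterclockwise if $\sigma(t)=1$. Then $v<w$ if the band end through which $v$ continues comes before that of $w$. This lexicographic order is the one used in \cite{Lie}.

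Let $\dot w$ be the least cyclically reduced word conjugate to $w$ or $w^{-1}$, and let $\hat w$ be the one of $\dot w^{\pm1}$ that is conjugate to $w$. Fix any linear order on the set $\Rep=\{\hat w\mid w\in\pi_1(\Sigma)\}$.

Represent $w\in\pi_1(\Sigma)$ by a loop that begins and ends next to $u$ and otherwise stays away from $u$. Lift it to $\Sigma\times I$ with strictly decreasing height, and close it by a vertical segment carrying the basepoint. Homotopies of such loops lift to isotopies, so the resulting \emph{descending knot} $K_w$ depends only on $w$.

For $\Sigma=P^2$ we take $U$ from the M\"obius strip $X\subset P^2$ and put $\Rep=\pi_1(P^2)=\{e,s\}$. Here $K_e$ and $K_s$ are simple closed curves of constant height.

The product $L_1L_2$ is formed by placing $L_1$ above $L_2$ and numbering its components first. It makes $\Cw(\Sigma\times I)$ and $\Cq(\Sigma\times I)$ algebras.

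\begin{defi}\label{d:adm}
A product $K_{w_1}\cdots K_{w_n}$ with $n\geq0$ and $w_1\le\dots\le w_n$ in $\Rep$ is called \emph{$\Rep$-descending}. It is \emph{admissible} if in addition
\begin{enumerate}
\item[(a)] no $w_j$ has the form $v^{2m}$ with $\sigma(v)=1$ and $m\in\Z$,
\item[(b)] no $w$ with $\sigma(w)=1$ occurs twice, and
\item[(c)] $e$ does not occur if $n>1$.
\end{enumerate}
\end{defi}

\section{Main results}\label{s:main}

In both theorems $\Sigma$ is $P^2$ or a compact connected surface with boundary.

\begin{theorem}[Lieberum]\label{t:main}
There is exactly one $\Z[z]$-linear map
$$\nabla:\Cw(\Sigma\times I)\longrightarrow\Z[z]\otimes_\Z R(\Sigma\times I)$$
such that $\nabla(L)=1\otimes\overline L$ for every $\Rep$-descending link $L$ whose class in $\Cq_0(\Sigma\times I)$ is not zero. It induces an isomorphism of $\Cq(\Sigma\times I)$ onto $\Z[z]\otimes_\Z R(\Sigma\times I)$.
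\end{theorem}

This is Theorem~9 in the arXiv version of \cite{Lie}. There the condition on $L$ is expressed by the non-vanishing of a linear form $\theta$, which equals $1$ on the non-zero classes of $\Rep$-descending links in $\Cq_0$. We shall deduce Theorem~\ref{t:main} from the following form of it.

\begin{theorem}\label{t:basis}
The admissible links form a $\Z[z]$-basis of $\Cq(\Sigma\times I)$.
\end{theorem}

We assume $\partial\Sigma\neq\emptyset$ until $P^2$ is treated in Section~\ref{s:proof}.

\section{Generators of $\Cq(\Sigma\times I)$}\label{s:gen}

We use link diagrams that meet each band in disjoint strands running from end to end. These strands are called \emph{passages}. The \emph{complexity} of a diagram is the pair (number of passages, number of crossings), ordered lexicographically.

To \emph{straighten} a diagram, first change crossings so that its strings in $B_0$ are unknotted and lie in separate layers. Then isotope the arcs to straight chords and the closed strings to small split circles. The complexity does not increase, since chords cross only if their ends are linked on $\partial B_0$. A diagram is \emph{reduced} if its part in $B_0$ consists of chords, none of which has both ends on the same band end. Its components then spell non-empty cyclically reduced words.

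Call a diagram \emph{critical} if it has least complexity among the diagrams that do not lie in the span of the admissible links in $\Cq(\Sigma\times I)$. We want to show that there is no such diagram. Splicing lowers the complexity. So a critical diagram stays critical under crossing changes, under changes of order and basepoints, and under isotopy to a diagram of no greater complexity.

We now describe the sorting rule for a reduced diagram. It ignores the orientation of the link. Unroll the component through a passage $a$ into a two-sided infinite periodic sequence of passages, the \emph{line} of $a$. A \emph{window} is a finite non-empty segment of a line. In its two directions it spells two different words $t$ and $t^{-1}$. To \emph{grow} a window, append the next passage in the direction in which it spells the smaller word. Put $W_1(a)=\{a\}$, and obtain $W_{m+1}(a)$ by growing $W_m(a)$.

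Let $a,b$ be passages in the same band. Lay their lines side by side, starting from $a$ and $b$. If they run through the same bands forever, call $a$ and $b$ \emph{parallel}. Otherwise their maximal common stretch is finite in both directions, by periodicity. The windows of $a$ and $b$ grow alike as long as they lie in the common stretch. We say that $a$ and $b$ \emph{agree up to level $m$} if $W_m(a)$ lies in it.

Suppose that $a,b$ are not parallel, and let $m$ be the last level up to which they agree. The end of the stretch at which $W_{m+1}(a)$ sticks out is the \emph{exit} of the pair. Let $d\geq0$ be the number of passages of the stretch beyond $a$ on that side. At the exit one line branches off to the left of the other. Carried back along the stretch, this prescribes on which side of $b$ the passage $a$ should lie. If it lies on the other side, the pair $\{a,b\}$ is \emph{inverted}, of \emph{rank} $(m,d)$. A reduced diagram without inverted pairs is \emph{sorted}. We shall use the following remark twice.

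\begin{itemize}
\item[$(**)$] Let $a,b$ agree up to level $m$, and let $c$ lie between them without agreeing with them up to level $m$. Then $\{a,c\}$ or $\{b,c\}$ is inverted, of a rank $(m',d')$ with $m'<m$.
\end{itemize}
Indeed, at the exit the line of $c$ leaves the lines of $a$ and $b$ while these are still together. So $c$ should lie on the same side of both.

\begin{lemma}\label{l:sort}
If there is a critical diagram, then there is a sorted critical diagram.
\end{lemma}

\begin{proof}
Straighten a critical diagram. It contains no small circle, for by Lemma~\ref{l:triv} it would then be zero or the admissible link $K_e$. A chord with both ends on one band end could be brought to the top by crossing changes and pushed through the band, which would remove two passages. Hence the diagram is reduced. It remains to show that the number of inverted pairs can be lowered if it is positive.

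Choose an inverted pair $\{a,b\}$ of lexicographically least rank $(m,d)$. By $(**)$, all passages between $a$ and $b$ agree with them up to level $m$. Their windows $W_{m+1}$ can differ only in the new letter, and these letters are not in the prescribed order across the band. So two neighbors among them form an inverted pair of rank $(m,d)$. We may therefore assume that $a$ and $b$ are neighbors.

We claim that the two chords which follow $a$ and $b$ towards the exit cross. For $d=0$ this is what it means to be inverted. For $d>0$ the chords lead to the next pair $a',b'$ of the same stretch. Looking towards the exit, $W_j(a')$ is never behind $W_j(a)$. Indeed, it is ahead for $j=1$, a lead shrinks by at most one in each step, and equal windows stay equal. Hence $\{a',b'\}$ has the same exit, and if inverted it would have rank $(m',d-1)$ with $m'\le m$. By minimality it is not inverted. Thus the two strands change sides along the chords, as claimed.

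Exchanging the two neighboring ends of these chords removes exactly one crossing. So, with the chords in separate layers, we can redraw the diagram with equally many crossings and with this crossing next to the band. Push it through the band and straighten. We get a reduced critical diagram in which $a$ and $b$ have changed places and all other passages are where they were. It has one inverted pair less.
\end{proof}

\begin{lemma}\label{l:desc}
Crossing changes turn a sorted diagram into an $\Rep$-descending link, up to sign.
\end{lemma}

\begin{proof}
Let $K$ be a component with word $w$. Choose a passage $a$ at which $K$, read in a suitable direction, begins to spell $\dot w\dot w\cdots$. By the definition of $\dot w$, each initial subword $t$ of $\dot w\dot w\cdots$ is the least word of its length that $K$ spells in either direction. In particular $t<t^{-1}$, so the windows of $a$ always grow forwards. As the diagram is sorted, every passage of $K$ in the band of $a$ is parallel to $a$ or lies to its right. The case of length one shows that $K$ meets no band end that precedes the start of $a$, clockwise from $u$.

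Hence $K$ spells $\dot w$ from its first point on $\partial B_0$ clockwise from $u$. Based at that point and given its own orientation, it represents $\hat w$. Change crossings so that each component descends from this point and the components are stacked in the order of $\Rep$. Within each layer the basepoint can then be pulled along $\partial B_0$ to $u$.
\end{proof}

\section{Relations in $\Cq(X\times I)$}\label{s:X}

Regard the M\"obius strip $X=B_0\cup B_1$ as an interval bundle over its core circle, with $B_0$ and $B_1$ unions of fibers. Let $s$ generate $\pi_1(X)$, and write $K_n=K_{s^n}$.

\begin{lemma}\label{l:X}
In $\Cq(X\times I)$ we have $L_1L_2=(-1)^{\sigma(L_1)\sigma(L_2)}L_2L_1$ for all links $L_1,L_2$, and $K_{2m}=0$ for all $m\in\Z$. In particular $K_n^2=0$ for all $n$.
\end{lemma}

\begin{proof}
Let $\rho$ be the reflection of every fiber of $X$, and put $r(x,h)=(\rho(x),1-h)$. This half turn preserves $U$ and its orientation. So it acts on $\Cq(X\times I)$ as a $\Z[z]$-linear involution. We show that it acts trivially.

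Let $\Cw_{\le n}\subset\Cq(X\times I)$ be spanned by the diagrams with at most $n$ passages. Straightening, Lemma~\ref{l:triv} and induction on the number of crossings show that $\Cw_{\le n}$ is finitely generated. The diagram $r(L)$ has the passages of $L$ in reverse order, and an isotopy restores their order at the cost of two half twists in $B_0$. After that, corresponding strings of $L$ and $r(L)$ in $B_0$ have the same ends. So the two ordered based links differ by isotopy and crossing changes in $U$. This gives $(1-r)\Cw_{\le n}\subset z\Cw_{\le n}$. As $r^2=1$, we obtain
$$2^{j-1}(1-r)L=(1-r)^jL\in z^j\Cw_{\le n}\qquad\text{for all }j\geq1.$$
The $\Q[z]$-module $\Q\otimes\Cw_{\le n}$ contains $\Cw_{\le n}$. It is finitely generated and torsion-free, hence free. Therefore $r(L)=L$.

Since $r$ reverses heights, $(Ord)$ gives $r(L_1L_2)=(-1)^{\sigma(L_1)\sigma(L_2)}r(L_2)r(L_1)$. This proves the first formula.

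We prove $K_{2m}=0$ by induction on $|m|$. The case $m=0$ is in Lemma~\ref{l:triv}. For $m\neq0$, draw $K=K_{2m}$ in a collar of $\partial X$. It starts next to $u$, spirals inwards $|m|$ times, and returns by a short arc in $B_0$ that passes under $|m|-1$ strands. Change these crossings, beginning with the innermost. The result is the mirror image $K^*$ of $K$ under $h\mapsto1-h$. Each spliced link that occurs has two components with disjoint projections, and the outer one is $K_{2j}$ with $|j|<|m|$. By induction $K=K^*$.

On the other hand $r(K)=\rho(K^*)$, and moving $X$ once around its core circle is an isotopy from the identity to $\rho$. During this isotopy, slide the basepoint along the spiral so that it stays in its original fiber. It ends one passage away from the basepoint of $\rho(K^*)$, and the two points cut the knot into two arcs with $\sigma=1$. So $(Bas)$ gives $r(K)=-K^*$. Thus $K=r(K)=-K^*=-K$, and $K=0$.
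\end{proof}

\begin{prop}\label{p:span}
The admissible links span $\Cq(\Sigma\times I)$.
\end{prop}

\begin{proof}
Otherwise there is a sorted critical diagram $D$, by Lemma~\ref{l:sort}. The link that Lemma~\ref{l:desc} produces from it is not admissible. As $D$ has no contractible component, (a) or (b) fails. So there is a cyclically reduced word $v$, not a proper power, with $\sigma(v)=1$ and the following property. If $v^{n_1},\dots,v^{n_p}$ are the classes of all components conjugate to a power of $v$, then some $n_j$ is even or two $n_j$ are equal. Let $D'$ consist of the other components.

The sequence $\cdots vvv\cdots$ has no period shorter than $v$. It has no symmetry reversing its direction either, since $t\neq t^{-1}$. Hence the passages of our $p$ components make up full classes of parallel passages, one class for each position in $v$. By $(**)$, the passages of a class are consecutive in their band. So the classes lie in disjoint strips which miss $D'$. The chords from one class to the next form a bundle lying in a quadrilateral in $B_0$. The strips and quadrilaterals together form an immersed M\"obius strip.

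Change crossings so that each bundle lies in a layer of its own, above $D'$. The immersion then lifts to an embedding $f:X\times I\to\Sigma\times I$ that misses $D'$, and $D=f(Y)\cup D'$ for a diagram $Y$ transverse to the fibers of $X$. Use one of the quadrilaterals, with the orientation of $B_0$, as the disc of $X$. Then $L\mapsto f(L)\cup D'$ respects the defining relations and induces a linear map $\Cq(X\times I)\to\Cq(\Sigma\times I)$.

The crossings of $Y$ are crossings of $D$, so we may change them too. Stack the components of $Y$, and let each descend from its first point on the fiber that starts at the marked point of $\partial X$. Then $Y=\pm K_{n_1}\cdots K_{n_p}$, which is zero by Lemma~\ref{l:X}. So a critical diagram is zero in $\Cq(\Sigma\times I)$, a contradiction.
\end{proof}

\section{Traces on the Conway skein module}\label{s:tr}

We work over $\CC[q^{\pm1}]$, with $z=q-q^{-1}$ and $\ii^2=-1$. Let $V$ be the free module with basis $\ket a$, indexed by the \emph{colors} $a=1,\dots,2N$. Put $\epsilon_a=(-1)^{a+1}$ and
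$$
\mu\ket a=\epsilon_aq\,\ket a,\qquad
\RR\ket{ab}=
\begin{cases}
\ii\,\ket{ba}+z\,\ket{ab}&\text{if }a<b,\\
\epsilon_aq^{\epsilon_a}\ket{aa}&\text{if }a=b,\\
-\ii\,\ket{ba}&\text{if }a>b.
\end{cases}
$$
Then $\RR-\RR^{-1}=z$ and $\tr\mu=0$.

Read a diagram $S$ of an oriented tangle from bottom to top, after turning each crossing so that both strands point down. Assign $V$ to a downward end, $V^*$ to an upward end, and $\RR^{\eta}$ to a crossing of sign $\eta$. To maxima and minima assign the canonical evaluations and coevaluations, inserting $\mu$ at a maximum and $\mu^{-1}$ at a minimum if it is traversed from right to left. This gives a linear map $F(S)$.

A matrix entry of $F(S)$ is a sum over colorings of the edges. At a crossing of sign $\eta$ the two strands may \emph{keep} their colors, with an invertible weight. They may also \emph{exchange} them, with weight $\eta z$, but only if the color of the overcrossing strand drops in the direction of its orientation.

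\begin{lemma}\label{l:F}
The map $F(S)$ depends only on the isotopy class of $S$, and $F(S_+)-F(S_-)=zF(S_{\|})$.
\end{lemma}

\begin{proof}
The formula follows from $\RR-\RR^{-1}=z$. By Turaev's theorem (\cite{Tu2}; see \cite[Section XII.4]{Kas}), the above rules give an isotopy invariant once the following three conditions hold.

(1) \emph{$\RR$ commutes with $\mu\otimes\mu$ and satisfies the braid relation.} The first part is clear. Multiplying each $\ket{a_1a_2a_3}$ by $(-\ii)^{\#\{j<l\,:\,a_j<a_l\}}$ replaces the coefficients $\pm\ii$ by $1$. What remains is the Perk--Schultz solution of the braid relation (\cite{PeS}). Equivalently, it is the standard action of the Hecke algebra on modules induced from characters of parabolic subalgebras.

(2) \emph{The partial trace of $\RR^{\pm1}(1\otimes\mu)$ over the second factor is the identity.} For $\RR$ it is diagonal, with entries $q\,(q^{\epsilon_a}+z\sum_{b>a}\epsilon_b)=1$. For $\RR^{-1}=\RR-z$ use $\tr\mu=0$.

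(3) \emph{The rules are invariant under the second Reidemeister move on oppositely oriented strands.} If no exchange occurs, the weights of the two crossings cancel. Otherwise the upper strand drops from a color $a$ to a color $b<a$, the lower strand rises from $b$ to $a$, and both edges of the bigon have one color $c$ with $b\le c\le a$. The extrema contribute $\epsilon_c$ times a factor independent of $c$. Let $\eta$ be the sign of the first crossing on the upper strand. The cases $c=b$, $c=a$ and $b<c<a$ add up to
$$\eta zq^{-\eta\epsilon_b}-\eta zq^{\eta\epsilon_a}-z^2\sum_{b<c<a}\epsilon_c.$$
This is zero, because $q^{\pm1}=(q+q^{-1}\pm z)/2$ and $\sum_{b<c<a}\epsilon_c=-(\epsilon_a+\epsilon_b)/2$.
\end{proof}

Let $\tau$ replace the color $a$ by $2N+1-a$ in every tensor factor. The formulas give $\tau\RR\tau=-\RR^{-1}$ and $\tau\mu\tau=-\mu$; this is the reason for the coefficients $\pm\ii$. Let $S^*$ be $S$ with all crossings changed. Let $\nu(S)$ count the crossings and the extrema traversed from right to left. Turning a crossing downwards does not change the parity of $\nu(S)$, so
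\begin{equation}\label{e:tau}
\tau F(S)=(-1)^{\nu(S)}F(S^*)\,\tau .
\end{equation}

Cut $\Sigma\times I$ along the middle discs of the handles $B_j\times I$. The result is a ball containing $U$. Identify it with a cube, preserving the orientation, so that the two copies of the $j$th disc lie in the top and bottom faces, one above the other. We can arrange that they are glued by vertical translation if $\sigma(x_j)=0$, and by translation and reflection in the plane of projection if $\sigma(x_j)=1$. Call the discs of the second kind \emph{twisted}. A link $L$ becomes a tangle $T$ in the cube, with the same sequence of oriented ends at the top and at the bottom.

Let $P$ be the set of points of $L$ on the twisted discs. It is ordered from left to right. It is also ordered by traversing the components in order, each from its basepoint. Let $\sgn(T)$ be the sign of the permutation between these two orders.

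A \emph{natural operator} is a family of endomorphisms, one for each tensor product of copies of $V$ and $V^*$, that commutes with all the maps $F(S)$.

\begin{lemma}\label{l:trace}
Let $A_1,\dots,A_k$ be natural operators, and let $A=\bigotimes_j\tau^{\sigma(x_j)}A_j$, where the $j$th factor acts on the ends in the $j$th disc. Then
$$\Phi(L)=\sgn(T)\,\tr\bigl(A\,F(T)\bigr)$$
defines a $\Z[z]$-linear map $\Cq(\Sigma\times I)\to\CC[q^{\pm1}]$.
\end{lemma}

\begin{proof}
An isotopy of $L$ is a sequence of isotopies in the cube and of moves that pass a single crossing or extremum $S$ through a disc. The basepoints stay in $U$, so none lies on $S$. For an untwisted disc the trace is unchanged, by naturality and cyclicity, and so is $\sgn(T)$. For a twisted disc $S$ reappears as $S^*$, and by \eqref{e:tau} the trace is multiplied by $(-1)^{\nu(S)}$.

In this case $\sgn(T)$ changes by the same factor. A crossing transposes two points in the first order of $P$ and leaves the second order alone. An extremum adds or removes two points that are consecutive in both orders. This changes the sign exactly when the link meets the right one first.

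In $(Ord)$ and $(Bas)$, two adjacent blocks of the second order are exchanged, which gives the required signs. Relation $(Skein)$ follows from $(*)$ and Lemma~\ref{l:F}. Finally, $\CC[q^{\pm1}]$ has no $\Z[z]$-torsion.
\end{proof}

A basis vector of a tensor product is a sequence of oriented colored points. A \emph{rearrangement} permutes these points, together with their orientations and colors.

\begin{lemma}\label{l:recolor}
Let $y,y'$ be two colorings of the same $m$ oriented points, each by distinct colors, and let $2N\geq3m$. There is a natural operator which at $q=1$ acts as follows on basis vectors with at most $m$ points. It maps each rearrangement of $y$ to a non-zero multiple of the same rearrangement of $y'$, and it kills all the others.
\end{lemma}

\begin{proof}
The maps $F(S)$ preserve, for each color, the number of downward points minus the number of upward points. So the projection onto the basis vectors for which these numbers are those of $y$ is natural. Among vectors with at most $m$ points it retains just the rearrangements of $y$.

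For $a\neq b$, let an auxiliary strand run across all the given strands, above them if $a>b$ and below them if $a<b$. Give it the color $a$ at its start and $b$ at its end. The corresponding matrix entries of $F$ form a natural operator, because the auxiliary strand slides over or under any tangle. Every coloring has an exchange, so we may divide this operator by $z$. Call the quotient $E_{ab}$. At $q=1$ only colorings with a single exchange survive in $E_{ab}$. In such a coloring one of the given strands changes from $b$ to $a$ along its orientation, the others keep their colors, and the weight is not zero.

Suppose that a color $c$ occurs once in a basis vector and $c'$ does not occur. Then at $q=1$ one of $E_{cc'}$ and $E_{c'c}$ replaces $c$ by $c'$, up to a non-zero factor. Which one depends only on the orientation of the point. Compose the projection with $2m$ such operators. The first $m$ replace the colors of $y$ by colors used in neither $y$ nor $y'$, and the last $m$ replace these by the colors of $y'$.
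\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:basis}}\label{s:proof}

The \emph{length} of an admissible link is the sum of the lengths of its words $w_j$. We represent the link by a tangle that spells these cyclically reduced words. Except for $K_e$, this tangle has no closed strings.

\begin{lemma}\label{l:sep}
Let $L_0\ne K_e$ be admissible of length $n$. There is a map $\Phi$ as in Lemma~\ref{l:trace} which at $q=1$ is non-zero on $L_0$ and zero on all other admissible links of length at most $n$.
\end{lemma}

\begin{proof}
Take $2N>3n$, and give the $n$ arcs of the tangle $T_0$ of $L_0$ distinct colors. This defines basis vectors $y^+=\bigotimes_jy_j^+$ at the top and $y^-=\bigotimes_jy_j^-$ at the bottom. Each $y_j^\pm$ has distinct colors, since the words are cyclically reduced. Let $A_j$ be the operator of Lemma~\ref{l:recolor} for $y=y_j^+$ and $y'=\tau^{\sigma(x_j)}y_j^-$. We have $\Phi(K_e)=0$, because $\tr\mu=0$.

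From now on put $q=1$, so that $F$ does not see crossing changes. Let $L\neq K_e$ be admissible of length at most $n$, with tangle $T$. An entry of $F(T)$ is non-zero exactly when each arc has the same color at both ends. If $T$ has fewer points than $T_0$ on some disc, then $A=0$. Otherwise it has equally many on every disc. Then $A$ maps $gy^+$ to a non-zero multiple of $gy^-$ for each rearrangement $g$ within the discs, and it kills the other basis vectors. Thus the non-zero diagonal entries of $AF(T)$ correspond to the rearrangements $g$ that carry the pairs of ends joined by $T_0$ to the pairs joined by $T$. If such a $g$ exists, the two links spell the same cyclic words, and so $L=L_0$.

For $L=L_0$ these $g$ form a group. It is generated by exchanges of two components with the same word $w$, and by rotations through $v$ of a component with word $v^p$. These permute $P$ with signs $(-1)^{\sigma(w)}$ and $(-1)^{(p-1)\sigma(v)}$. By (a) and (b), every $g$ is therefore even on $P$.

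Realize $g$ by a braid $\beta$ made of one braid for each disc. By \eqref{e:tau} and the evenness of $g$, the matrix $F(\beta)$ commutes with $A$. It commutes with $F(T_0)$, since $\beta T_0$ and $T_0\beta$ join the same ends. It is a monomial matrix that takes $y^-$ to a multiple of $gy^-$. Hence all non-zero diagonal entries of $AF(T_0)$ are equal, and their sum is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis}]
\emph{Case $\partial\Sigma\neq\emptyset$.} By Proposition~\ref{p:span} only independence is left. Suppose that $\sum p_L(z)L=0$ is a non-trivial relation between admissible links in $\Cq(\Sigma\times I)$. After division by a power of $z$, some $p_L(0)$ is non-zero. If this happens for a link other than $K_e$, let $L_0$ be a longest such link. Applying the map of Lemma~\ref{l:sep} and putting $q=1$ gives a contradiction. Otherwise it happens only for $K_e$, and $\Sigma$ is orientable by (a). Embed $\Sigma\times I$ in $S^3$, preserving the orientation. Applying $\tilde\nabla$, with $\tilde\nabla(\emptyset)=0$, and putting $z=0$ again gives a contradiction.

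\emph{Case $\Sigma=P^2$.} The admissible links are $\emptyset$ and $K_s$. By the first case and Lemma~\ref{l:X}, $\Cq(X\times I)$ is the exterior algebra on the $K_n$ with $n$ odd. So there is a homomorphism of $\Z[z]$-algebras
$$\varphi:\Cw(X\times I)\longrightarrow\Z[z][t]/(t^2)$$
with $\varphi(K_n)=t$ for odd $n$ and $\varphi(K_n)=0$ for even $n$.

The manifold $P^2\times I$ is $X\times I$ with a $2$-handle attached. Every link and every defining relation can be pushed off this handle. Two links in $X\times I$ are isotopic in $P^2\times I$ exactly when they are related by isotopies and \emph{slides}. A slide replaces a short arc of the diagram, which starts next to $u$ and runs along $\partial X$, by the complementary arc along $\partial X$.

Let $L$ and $L'$ differ by a slide. We claim that $\varphi(L)=\varphi(L')$. The two diagrams have the same crossings, which we may assume to lie in $B_0$. Since $\sigma(\partial X)=0$, the defining relations apply to both with the same signs. By induction on the number of crossings, we may therefore change crossings in both at once. So we may assume that the sliding component is the first one, lies on top, and descends from a basepoint at the start of the arc. Then $L=K_nL''$ and $L'=K_{n\pm2}L''$, and the claim follows.

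Hence $\varphi$ factors through $\Cw(P^2\times I)$. It sends $\emptyset$ to $1$ and $K_s$ to $t$, so these links are independent. They also span, because the surjection $\Cq(X\times I)\to\Cq(P^2\times I)$ sends every $K_n$ with $n$ odd to $K_s$, by slides, and $K_1^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We omit $\Sigma\times I$ from the notation. Let $L$ be $\Rep$-descending but not admissible. If $w=v^{2m}$ with $\sigma(v)=1$, then moving the basepoint of the loop $v\cdot v^{2m-1}$ along $v$ gives $K_w=-K_w$ in $\Cw_0$. If $\sigma(w)=1$, then $(Ord)$ gives $K_w^2=-K_w^2$ in $\Cw_0$. So $L$ vanishes in $\Cq_0$ if (a) or (b) fails. If (c) fails, then $L$ vanishes in $R$ by definition and in $\Cq$ by Lemma~\ref{l:triv}.

In $\Cw_0$ every link equals an $\Rep$-descending link up to sign. Hence the admissible links span $R$. By Theorem~\ref{t:basis} they form a $\Z$-basis of $\Cq/z\Cq$. The projection $\Cw\to\Cq/z\Cq$ factors through $\Cq_0$ because its target is free over $\Z$, and then through $R$ by Lemma~\ref{l:triv}. So the admissible links are also independent in $R$.

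Thus $L\mapsto1\otimes\overline L$, for admissible $L$, takes a basis of $\Cq$ to a basis of $\Z[z]\otimes_\Z R$. Let $\nabla$ be the composite of this isomorphism with the projection $\Cw\to\Cq$. A non-admissible $\Rep$-descending link that is non-zero in $\Cq_0$ violates (c), so both sides of $\nabla(L)=1\otimes\overline L$ vanish for it. This proves existence. Any map with the required values kills torsion, since its target is free, and agrees with $\nabla$ on the admissible links. So it equals $\nabla$.
\end{proof}

\end{document}
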